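\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A short proof of the tunneling asymptotics\\ for two Robin corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Helffer--Pankrashkin asymptotics
for the two lowest Robin eigenvalues of a domain with two distant equal
corners. The proof also improves the remainder.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^2$ be a convex polygonal domain, possibly unbounded, and
let $\beta>0$. The Robin Laplacian $H(\Omega,\beta)$ is the self-adjoint
operator in $L^2(\Omega;\RR)$ defined by the closed semibounded form
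\[
h_{\Omega,\beta}(u,v)=\int_\Omega\nabla u\cdot\nabla v\,dx
-\beta\int_{\partial\Omega}uv\,d\sigma,\qquad u,v\in H^1(\Omega),
\]
where $\sigma$ is the arc length. It acts as $-\Delta$ with the boundary
condition $\partial_n u=\beta u$, where $n$ is the outer unit normal.

For large $\beta$, or equivalently for large domains, the bottom of the
spectrum is governed by the corners. Levitin and Parnovski~\cite{lp} showed that
its leading term is $-\beta^2/\sin^2\alpha$, where $2\alpha$ is the smallest
opening. Khalile~\cite{kh} proved that the first eigenvalues of a polygon are
exponentially close to those of the associated infinite sectors, and the
subsequent eigenvalues are studied in~\cite{kop}. These results do not resolve
the splitting caused by two equal corners. Helffer and Pankrashkin~\cite{hp}
computed it for the following domains.

Given $\omega\in(0,\pi)$ and $L>0$, put $\Omega_L:=\Sigma_1\cap\Sigma_2$, where
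\begin{align*}
\Sigma_1&:=\big\{(x_1,x_2):\ 0<\arg(x_1+L+ix_2)<\omega\big\},\\
\Sigma_2&:=\big\{(x_1,x_2):\ (-x_1,x_2)\in\Sigma_1\big\}.
\end{align*}
This domain has corners of opening $\omega$ at $(\pm L,0)$. It is an isosceles
triangle if $\omega<\frac\pi2$, and it is unbounded otherwise. We fix $\beta$ and
$\omega$, write $H_L:=H(\Omega_L,\beta)$, and set
\[
\kappa:=\beta\,\frac{1+\cos\omega}{\sin\omega},\qquad
w:=4\beta^2\frac{1+\cos\omega}{(1-\cos\omega)^2}\,e^{-2\kappa L},\qquad
\tau:=\begin{cases}1/\cos\omega,&\omega<\frac\pi3,\\
2,&\omega\ge\frac\pi2.\end{cases}
\]

\begin{theorem}\label{thm}
Let $\omega\in(0,\frac\pi3)\cup[\frac\pi2,\pi)$. For large $L$ the spectrum of
$H_L$ begins with two simple isolated eigenvalues $E_1(L)<E_2(L)$, and as
$L\to+\infty$,
\begin{align*}
E_1(L)&=-\frac{2\beta^2}{1-\cos\omega}-w+\frac{Lw^2}{\kappa}
+O(e^{-2\tau\kappa L}),\\
E_2(L)&=-\frac{2\beta^2}{1-\cos\omega}+w+\frac{Lw^2}{\kappa}
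+O(e^{-2\tau\kappa L}).
\end{align*}
In particular, $E_2(L)-E_1(L)=2w+O(e^{-2\tau\kappa L})$.
\end{theorem}

Theorem~1.1 of~\cite{hp} consists of the same formulas without the term
$Lw^2/\kappa$ and with the remainder $O(L^2e^{-2\tau\kappa L})$; the number
$2+\delta$ there is our $2\tau$. Since $\tau\le2$, it follows from
Theorem~\ref{thm}.

The only earlier proof known to us is that of~\cite{hp}. It follows the
interaction matrix method of Helffer and Sj\"ostrand~\cite{hs}, of which an
abstract version for symmetric wells is given in~\cite{hks}. It uses the $H^2$
regularity of the operator domain, Agmon estimates, cut-offs that preserve the
boundary condition, and a comparison of several projections.

We work in the form domain instead, and use the ground states $U_1,U_2$ of the
two sectors \emph{without cutting them off}. Each solves the differential
equation in all of $\Omega_L$ and satisfies the boundary condition on two of the
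three sides. Its whole error is therefore one integral over the third side, and
this integral yields both $w$ and the remainder. By symmetry, the spectral
projections of $U_1\pm U_2$ are eigenfunctions, so no matrix has to be
diagonalized. None of the four tools just listed is needed. We use only basic
properties of $H^1$, Green's formula and the spectral theorem.

Several ingredients are known. The last step is a form version of the
Temple--Kato argument~\cite{kato}; for Temple's inequality in double well
problems see Harrell~\cite{har}. The restriction of a sector ground state to a
triangle serves as a trial function for an upper bound in~\cite{klv}, and
Kielty~\cite{kie} uses an odd combination of cut-off cone ground states to bound
a Robin spectral gap from above. We count the low eigenvalues by IMS
localization~\cite[Section~3.1]{cfks}, as in~\cite[Lemma~3.1]{hp}, but with a
partition of unity that has no interior piece.

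Section~\ref{prel} contains an inequality for sectors. Theorem~\ref{thm} is
proved in Section~\ref{low}, and Section~\ref{concl} comments on the result.

\section{Preliminaries}\label{prel}

For a bilinear form $h$ we write $h(u):=h(u,u)$.

\subsection{An inequality on the half-line}

Let $k>0$, and let $p$ be the orthogonal projection in $L^2(0,\infty)$ onto the
multiples of $e^{-ks}$. If $g\in H^1(0,\infty)$, then $g_0:=g-g(0)e^{-ks}$
vanishes at $0$, so that $\langle g_0',g_0\rangle=0$. Hence
\begin{equation}\label{1d}
\|g'+kg\|^2=\|g_0'+kg_0\|^2\ge k^2\|g_0\|^2\ge k^2\|(1-p)g\|^2.
\end{equation}
This is the Poincar\'e inequality for the exponential measure, cf.~\cite{bl}.

\subsection{Robin forms in infinite sectors}

The first bound below is from~\cite{lp}. The whole discrete spectrum of a sector
is in fact known, see~\cite[Section~2.1]{pan} and the references there. We need
only some gap above the ground state, and we obtain one by the usual
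tensorization of~\eqref{1d}, carried out along the two edges.

\begin{lemma}\label{sector}
Let $\Sigma$ be a sector of opening $2\theta\in(0,\pi)$, let $b>0$, and let $a$
be the vector of length $b/\sin\theta$ directed along the inner bisector. For
all $u\in H^1(\Sigma)$,
\begin{equation}\label{bottom}
h_{\Sigma,b}(u)\ge-\frac{b^2}{\sin^2\theta}\,\|u\|^2.
\end{equation}
If, in addition, $u$ is orthogonal to $e^{-a\cdot x}$ in $L^2(\Sigma)$, then
\begin{equation}\label{gap}
h_{\Sigma,b}(u)\ge\Big(-\frac{b^2}{\sin^2\theta}
+\frac{b^2\cot^2\theta}{2}\Big)\|u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $a\cdot n=-b$ on both edges, so the divergence theorem for the field
$u^2a$ gives
\[
h_{\Sigma,b}(u)+|a|^2\|u\|^2=\|\nabla u+ua\|^2.
\]
This proves~\eqref{bottom}. Now place the vertex at the origin, let $e_1,e_2$ be
the unit vectors along the edges, and put $f(s,t):=u(se_1+te_2)$ for $s,t>0$.
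Since $a\cdot e_1=a\cdot e_2=k:=b\cot\theta$, we have pointwise
\[
2|\nabla u+ua|^2\ge(\partial_sf+kf)^2+(\partial_tf+kf)^2.
\]
Let $p_1$ and $p_2$ denote $p$ acting in $s$ and in $t$. These projections
commute, so $(1-p_1)+(1-p_2)\ge1-p_1p_2$. The orthogonality assumption says that
$p_1p_2f=0$. Thus~\eqref{1d} gives, with norms in $L^2((0,\infty)^2)$,
\[
\|\partial_sf+kf\|^2+\|\partial_tf+kf\|^2
\ge k^2\big(\|(1-p_1)f\|^2+\|(1-p_2)f\|^2\big)\ge k^2\|f\|^2.
\]
The Jacobian is constant, so $2\|\nabla u+ua\|^2\ge k^2\|u\|^2$, which
is~\eqref{gap}.
\end{proof}

\section{The two lowest eigenvalues of $H_L$}\label{low}

\subsection{Notation}

From now on $\omega$ is as in Theorem~\ref{thm}, $L$ is large and
$\Omega:=\Omega_L$. All constants depend only on $\beta$ and $\omega$. We will
use the identities
\[
\kappa\sin\omega=\beta(1+\cos\omega),\qquad
\beta\sin\omega=\kappa(1-\cos\omega).
\]
Put
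\[
E_*:=-\frac{2\beta^2}{1-\cos\omega}=-\frac{\beta^2}{\sin^2(\omega/2)}
=-\kappa^2-\beta^2,
\qquad q(u,v):=h_{\Omega,\beta}(u,v)-E_*\langle u,v\rangle.
\]
For $b=\beta$, the exponentials that Lemma~\ref{sector} associates with
$\Sigma_1$ and $\Sigma_2$ are multiples of
\[
U_1(x):=e^{-\kappa(L+x_1)-\beta x_2},\qquad
U_2(x):=e^{-\kappa(L-x_1)-\beta x_2}.
\]
As $\Omega\subset\Sigma_j$, these functions and their derivatives belong to
$L^2(\Omega)$. Finally, set
\[
\varepsilon:=e^{-\tau\kappa L},\qquad m:=\frac{\sin\omega}{4\kappa^2},
\qquad\text{so that}\qquad mw=\frac\kappa\beta\,e^{-2\kappa L}.
\]
Since $1<\tau\le2$, we have
\begin{equation}\label{orders}
L\varepsilon^2=o(w),\qquad w^2=O(\varepsilon^2).
\end{equation}

\subsection{A rough spectral bound}

\begin{lemma}\label{rough}
There are $c,C>0$ such that, for large $L$:
\begin{itemize}
\item[(a)] the spectral projection $P$ of $H_L$ for $(-\infty,E_*+c)$ has rank
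at most two;
\item[(b)] $\beta\|u\|^2_{L^2(\partial\Omega)}\le q(u)+C\|u\|^2$ for all
$u\in H^1(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the affine functions
\[
d_1:=(L-x_1)\sin\omega-x_2\cos\omega,\qquad
d_2:=(L+x_1)\sin\omega-x_2\cos\omega.
\]
If $\omega\ge\frac\pi2$, the index $j$ below runs over $\{1,2\}$. If
$\omega<\frac\pi3$, it runs over $\{1,2,3\}$, with $d_3:=2x_2\cos\omega$ and
$\Sigma_3:=\{d_1>0,\,d_2>0\}$. The latter is the sector at the apex of the
triangle, and its opening is $\pi-2\omega>\omega$. In both cases
\[
\Omega=\Sigma_j\cap\{d_j>0\}\ \text{ for each }j,\qquad
\sum\nolimits_jd_j\ge2L\sin\omega\ \text{ in }\Omega.
\]
The functions $\chi_j:=d_j/(\sum_id_i^2)^{1/2}$ therefore satisfy
$\sum_j\chi_j^2=1$ and $|\nabla\chi_j|\le C/L$ in $\Omega$. Moreover, $\chi_j$
vanishes on the only side of $\Omega$ that is not contained in
$\partial\Sigma_j$. So for $u\in H^1(\Omega)$ the function $\chi_ju$, extended
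by zero, lies in $H^1(\Sigma_j)$. The identity
$\sum_j|\nabla(\chi_ju)|^2=|\nabla u|^2+u^2\sum_j|\nabla\chi_j|^2$ now gives,
for every $b>0$,
\begin{equation}\label{ims}
h_{\Omega,b}(u)\ge\sum\nolimits_jh_{\Sigma_j,b}(\chi_ju)-CL^{-2}\|u\|^2.
\end{equation}

(a) Take $b=\beta$ and $u\perp\chi_1U_1,\chi_2U_2$. Apply~\eqref{gap} for
$j=1,2$ and~\eqref{bottom} for $j=3$. The $j$th summand in~\eqref{ims} is then
at least $(E_*+2c)\|\chi_ju\|^2$, with $c>0$ independent of $L$. Hence
$q(u)\ge c\|u\|^2$ for large $L$. But every non-zero $u$ in the range of $P$ has
$q(u)<c\|u\|^2$, so it cannot satisfy both orthogonality conditions. The range
is thus at most two-dimensional.

(b) Take $b=2\beta$. By~\eqref{ims} and~\eqref{bottom} we have
$h_{\Omega,2\beta}(u)\ge-C\|u\|^2$. It remains to note that
$\beta\|u\|^2_{L^2(\partial\Omega)}=h_{\Omega,\beta}(u)-h_{\Omega,2\beta}(u)$.
\end{proof}

\subsection{Interaction of the corners}

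\begin{lemma}\label{integrals}
For $j=1,2$ and all $v\in H^1(\Omega)$,
\begin{gather}
|q(U_j,v)|\le C\varepsilon\|v\|_{L^2(\partial\Omega)},\label{res}\\
q(U_j)=O(\varepsilon^2),\qquad q(U_1,U_2)=-mw+O(\varepsilon^2),\label{en}\\
\|U_j\|^2=m+O(w),\qquad\langle U_1,U_2\rangle=mLw/\kappa+O(w).\label{norms}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry, each claim needs to be checked for one $j$ only. We parametrize
$\Sigma_1$ by $x=(-L+s+t\cos\omega,\,t\sin\omega)$ with $s,t>0$. Then
\[
dx=\sin\omega\,ds\,dt,\qquad U_1=e^{-\kappa(s+t)},\qquad
\Omega=\{s+2t\cos\omega<2L\}.
\]
The left side of $\Omega$ is $\Gamma:=\{s=0,\ 0<t<T\}$, where $T=\tau L$ if
$\omega<\frac\pi3$ and $T=\infty$ if $\omega\ge\frac\pi2$.

We have $-\Delta U_2=E_*U_2$ and $\nabla U_2=(\kappa,-\beta)U_2$. The base and
the right side have outer normals $(0,-1)$ and $(\sin\omega,\cos\omega)$, so
$\partial_nU_2=\beta U_2$ on both. On $\Gamma$ the normal is
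$(-\sin\omega,\cos\omega)$, so $\partial_nU_2=(\beta-2\kappa\sin\omega)U_2$.
Green's formula gives
\begin{equation}\label{green}
q(U_2,v)=-2\kappa\sin\omega\int_\Gamma U_2v\,dt,\qquad v\in H^1(\Omega).
\end{equation}
On $\Gamma$ we have $U_2=e^{-2\kappa L+\kappa(2\cos\omega-1)t}$. If
$\omega<\frac\pi3$, this increases to the value $\varepsilon$ at $t=T$. If
$\omega\ge\frac\pi2$, it decreases from the value $\varepsilon$ at $t=0$. In
both cases
\[
\int_\Gamma U_2^2\,dt\le\frac{\varepsilon^2}{2\kappa|2\cos\omega-1|},
\]
so~\eqref{green} implies~\eqref{res} and $q(U_2)=O(\varepsilon^2)$. Since
$U_1U_2=e^{-2\kappa L-2\beta x_2}$, it also gives
\[
q(U_2,U_1)=-2\kappa\sin\omega\int_0^Te^{-2\kappa L-2\beta t\sin\omega}\,dt
=\frac\kappa\beta\,U_1U_2\Big|_{t=0}^{t=T}=-mw+O(\varepsilon^2),
\]
because the value of $U_1U_2$ at $t=T$ is $\varepsilon^2$ or $0$. This
proves~\eqref{en}.

Next, $\int_{\Sigma_1}U_1^2\,dx=m$. Since $\max(1,2\cos\omega)=2/\tau$, we have
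$s+t\ge\tau L$ on $\Sigma_1\setminus\Omega$. Therefore
\[
0\le m-\|U_1\|^2\le\int_{\tau L}^\infty re^{-2\kappa r}\,dr
=O(L\varepsilon^2)=O(w).
\]
Finally, integration over horizontal segments gives
\[
\langle U_1,U_2\rangle
=e^{-2\kappa L}\int_0^{T\sin\omega}2(L-x_2\cot\omega)\,e^{-2\beta x_2}\,dx_2
=e^{-2\kappa L}\Big(\frac L\beta+O(1)\Big).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm}]
With $P$ from Lemma~\ref{rough}, put
\[
\psi_\pm:=U_1\pm U_2,\qquad u_\pm:=P\psi_\pm,\qquad v_\pm:=\psi_\pm-u_\pm.
\]
By the spectral theorem, $u_\pm$ and $v_\pm$ belong to the form domain
$H^1(\Omega)$, and
\begin{equation}\label{orth}
\langle u_\pm,v_\pm\rangle=q(u_\pm,v_\pm)=0,\qquad q(v_\pm)\ge c\|v_\pm\|^2.
\end{equation}
Combining this with~\eqref{res} and Lemma~\ref{rough}(b), we find
\[
q(v_\pm)=q(\psi_\pm,v_\pm)\le C\varepsilon\|v_\pm\|_{L^2(\partial\Omega)}
\le C'\varepsilon\,q(v_\pm)^{1/2}.
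\]
Hence $q(v_\pm)$ and $\|v_\pm\|^2$ are $O(\varepsilon^2)$. By~\eqref{orth},
\eqref{en} and~\eqref{norms},
\begin{align*}
q(u_\pm)&=q(\psi_\pm)-q(v_\pm)=2m\big({\mp w}+O(\varepsilon^2)\big),\\
\|u_\pm\|^2&=\|\psi_\pm\|^2-\|v_\pm\|^2=2m\big(1\pm Lw/\kappa+O(w)\big).
\end{align*}
In particular, $u_\pm\ne0$ for large $L$.

The reflection $x_1\mapsto-x_1$ commutes with $H_L$ and $P$, so $u_+$ is even
and $u_-$ is odd. By Lemma~\ref{rough}(a) they span the range of $P$. As $H_L$
preserves both this range and parity, $u_+$ and $u_-$ are eigenfunctions, and
the rest of the spectrum lies in $[E_*+c,\infty)$. By~\eqref{orders}, their
eigenvalues are
\[
E_*+\frac{q(u_\pm)}{\|u_\pm\|^2}
=E_*+\frac{\mp w+O(\varepsilon^2)}{1\pm Lw/\kappa+O(w)}
=E_*\mp w+\frac{Lw^2}{\kappa}+O(\varepsilon^2).
\]
Since $\varepsilon^2=o(w)$, they are distinct, and the smaller one belongs to
$u_+$.
\end{proof}

\section{Conclusion}\label{concl}

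We end with two comments on the scope of the result.

\begin{remark}
For $\omega=\frac\pi2$ the variables separate, and by~\cite[Remark~4.1]{hp},
\[
E_{1,2}(L)=-2\beta^2\mp4\beta^2e^{-2\beta L}
+(16\beta^3L-8\beta^2)e^{-4\beta L}+O(L^2e^{-6\beta L}).
\]
Here $w=4\beta^2e^{-2\beta L}$ and $Lw^2/\kappa=16\beta^3Le^{-4\beta L}$. This
agrees with Theorem~\ref{thm}, and shows that the order of its remainder for
$E_1$ and $E_2$ is optimal at this angle. For $\omega<\frac\pi3$ the term
$Lw^2/\kappa$ is smaller than the remainder and may be dropped.
\end{remark}

\begin{remark}
The restriction on $\omega$ is essential in Lemma~\ref{rough}(a), where the apex
has to be wider than the other two corners. For
$\omega\in[\frac\pi3,\frac\pi2)$ the apex is a well at least as deep as they
are, and the bottom of the spectrum is no longer described by $U_1$ and $U_2$
alone; see~\cite[Remarks~3.3 and~4.2]{hp}.
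\end{remark}

\end{document}
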